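# Capable groups of class two and prime exponent: short proofs and a linear bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of Magidin's rank criterion for the capability of groups of class two and prime exponent, and of his classification of the capable five-generator groups. The same method shows that a noncyclic, noncapable group of this kind has at least as many relations as generators. This improves the known lower bound from order $n^{2/3}$ to $n$. We also answer the two questions that end Magidin's paper.

## 1. Introduction

A group is *capable* if it is isomorphic to $H/Z(H)$ for some group $H$. A cyclic group is capable only if it is trivial. Throughout, $p$ is an odd prime and $G$ is a finite **noncyclic** group of class at most two and exponent $p$. Put
$$n=\dim G/G',\qquad m=\dim G',\qquad r=\binom n2-m .$$
Thus $G$ has $n$ generators and $r$ independent commutator relations. Define $f$ on the nonnegative integers by
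$$f\left(\binom t2+s\right)=\binom t3+\binom s2\qquad(0\le s\le t).$$

The main theorem of Magidin's paper is the following criterion.

**Theorem A** [M, Theorem 5.26]. *If $f(r+1)<n$, then $G$ is capable.*

Its principal application there is a classification.

**Theorem B** [M, Theorems 7.1–7.3]. *For $n\le5$ the following are equivalent.*

1. *$G$ is not capable.*
2. *In the variety of groups of class at most two and exponent $p$, the group $G$ is presented by generators $g_1,\dots,g_n$ and relations*
$$[g_1,g_2]=[g_3,g_4],\qquad [g_i,g_j]=1\quad(i\le2<j),$$
*with one of the following:*
   - *$n=4$ and no further relations;*
   - *$n=5$ and $[g_3,g_5]=[g_4,g_5]=1$;*
   - *$n=5$ and $[g_4,g_5]=1$;*
   - *$n=5$ and no further relations.*
3. *$G$ is a central product of two nonabelian groups, amalgamating a nontrivial cyclic subgroup of their derived subgroups.*

### Previous work

Ellis [E, Theorem 7] and Magidin [M, Theorem 3.9] reduce capability to linear algebra. Magidin then proves Theorem A through an explicit basis of a kernel, a long multi-index row reduction, and a numerical induction. His proof of Theorem B uses Theorem A and Brahana's classification [B] of two- and three-dimensional spaces of alternating forms in five variables. The resulting 28 orbits are checked individually, many by computer or by calculations left to the reader.

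I know of no other proof of either theorem in the literature, and of no better sufficient condition in terms of $n$ and $m$. In the other direction, Heineken and Nikolova [HN] proved that $n\le 2m+\binom m2$ when $G$ is capable and $Z(G)=G'$. That result and its extension in [M, §6] are neither used nor reproved here.

By the Kruskal–Katona theorem, $f(k)$ is the largest number of triangles in a graph with $k$ edges. Mavely and Thomas [MT] used this count to bound Schur multipliers of special $p$-groups. The inequality in Lemma 2 below is also known: it is a case of the exterior-algebra form of Kruskal–Katona [AHH]. We prove it directly, with no reduction to graphs or monomial ideals.

### What is new

We restate noncapability as the injectivity of multiplication by one quadratic element in a quotient of an exterior algebra. This has two simplifying effects.

- In Theorem A, Magidin's kernel computations and row reduction are replaced by two immediate consequences of the identity $x^2=0$. The complete proof occupies Sections 2 and 3.
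- Theorem B follows from the normal form of a single alternating form. It needs no orbit classification, no computer, and no appeal to Theorem A.

The restatement also gives a new theorem.

**Theorem C.** *If $r<n$, that is, if $m>n(n-3)/2$, then $G$ is capable. If $n=6$, then $r\le8$ suffices.*

For large $n$, Theorem A reaches only $r\approx\frac12(6n)^{2/3}$. Theorem C has the correct order of magnitude, because there are noncapable groups with $r=2n-3$ for every $n\ge4$ [M, §8]. In particular, its statement for $n=6$ is sharp. Magidin asked whether his criterion is sharp, and whether there is a noncapable group with $n=6$ and $r=8$ [M, Questions 8.1 and 8.2]. Both answers are no.

Beyond elementary algebra, we use only the Magnus–Witt theorem [MKS, Chapter 5]: the lower central factors of a free group are free abelian and, under commutation, form the free Lie ring.

## 2. The obstruction to capability

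Let $U=G/G'$ and $E=U^*$. Let $X$ be the kernel of the commutator map $\Lambda^2U\to G'$, and put
$$R=X^\perp\subseteq\Lambda^2E .$$
Then $\dim R=m$. The space $X$ gives defining relations for $G$ within the variety, so $R$ determines $G$. We write products in $\Lambda E$ by juxtaposition. A product of subspaces means the span of the products.

**Lemma 1.** *The group $G$ is noncapable if and only if there is a decomposition $R=S\oplus\langle b\rangle$, with $b\neq0$, such that*
$$be\notin SE\quad\text{for every nonzero }e\in E. \tag{$*$}$$

*Proof.* We first derive the criterion of Ellis and Magidin, and then dualize it.

Let $F$ be the free nilpotent group of class three on $n$ generators, modulo the $p$th powers of the elements of its derived subgroup. Choose a surjection $F\to G$, with kernel $N$. It identifies $F/F^pF'$ with $U$. By Magnus–Witt, commutation gives
$$F'/\gamma_3F=\Lambda^2U,\qquad \gamma_3F=(\Lambda^2U\otimes U)/J,$$
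where $J$ is spanned by the Jacobi elements
$$(u\wedge v)\otimes w+(v\wedge w)\otimes u+(w\wedge u)\otimes v .$$
Every group of class at most three satisfies
$$[x^p,y]=[x,y]^p\,[x,y,x]^{\binom p2}. \tag{1}$$
Hence $F^p$ is central. Since $N=F^p(N\cap F')$, the subgroup $[N,F]$ is the image of $X\otimes U$ in $\gamma_3F$.

We claim that $G$ is capable if and only if no $g\in F\setminus N$ satisfies $[g,F]\subseteq[N,F]$. If there is no such $g$, then $G$ is the central quotient of $F/[N,F]$.

Conversely, let $G=H/Z(H)$. Then $H$ has class at most three and its $p$th powers are central. So $[x,y,z]^p=[x,y,z^p]=1$ in $H$, and (1) gives $(H')^p=1$. Thus $F\to G$ lifts to a homomorphism $\varphi\colon F\to H$, which kills $[N,F]$ and satisfies $H=\varphi(F)Z(H)$. If $[g,F]\subseteq[N,F]$, then $\varphi(g)$ is central, so $g\in N$. This proves the claim.

If $[g,F]\subseteq[N,F]$, the image $u\in U$ of $g$ satisfies $u\wedge U=0$. As $n\ge2$, this forces $g\in F^pF'$. Since $F^p$ is central and lies in $N$, we need only consider $g\in F'$. Therefore $G$ is noncapable if and only if
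$$v\otimes U\subseteq X\otimes U+J\quad\text{for some }v\in\Lambda^2U\setminus X .$$

Now take annihilators. By the formula for the wedge product of a $2$-form and a $1$-form, $J^\perp$ is the kernel of the multiplication map $\mu\colon\Lambda^2E\otimes E\to\Lambda^3E$. The inclusion becomes
$$(R\otimes E)\cap\ker\mu\subseteq S\otimes E,\qquad\text{where } S=R\cap v^\perp .$$
As $v$ varies, $S$ runs through all hyperplanes of $R$. If $R=S\oplus\langle b\rangle$, the last inclusion says exactly $(*)$. ∎

From now on, an *algebra* means a graded quotient $A=\bigoplus A_i$ of the exterior algebra of a finite-dimensional vector space. Taking $A=\Lambda E/(S)$ in Lemma 1 gives:

**Corollary.** *If $G$ is noncapable, there are an algebra $A$ and an element $b\in A_2$ such that*
$$\dim A_1=n,\qquad \dim A_2=r+1,\qquad b\colon A_1\to A_3\ \text{ is injective}.$$

## 3. Proof of Theorem A

Let $A$ be an algebra with $\dim A_2=k$. For $x\in A_1$, put $K_x=\{a\in A_1:xa=0\}$, and call $\rho=\dim xA_1=\dim A_1/K_x$ the *rank* of $x$.

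The space $xA_2$ is a quotient of $\Lambda^2(A_1/K_x)$, through $a\wedge a'\mapsto xaa'$. It is also a quotient of $A_2/xA_1$, because $x^2=0$. Hence
$$\dim xA_2\le\min\left\{\binom\rho2,\ k-\rho\right\}. \tag{2}$$

**Lemma 2.** *Every algebra satisfies $\dim A_3\le f(\dim A_2)$.*

*Proof.* We use induction on $k=\dim A_2$. If $k=0$, then $A_3=0$. Otherwise take any $x$ of rank $\rho>0$. The induction hypothesis for $A/xA$ gives
$$\dim A_3\le\dim xA_2+f(k-\rho). \tag{3}$$
It remains to see that $f(k)-f(k-\rho)$ is at least the minimum in (2). Write $k=\binom t2+s$ with $1\le s\le t$. The increments $f(j)-f(j-1)$, for $j=1,2,\dots$, form the sequence
$$0;\quad 0,1;\quad 0,1,2;\quad 0,1,2,3;\quad\dots$$
Read backwards from $j=k$, they are $s-1,\dots,0,t-2,t-3,\dots$, and the first $t-1$ of these are distinct.

If $\rho<t$, it follows that $f(k)-f(k-\rho)\ge0+1+\dots+(\rho-1)=\binom\rho2$.

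If $\rho\ge t$, then $k-t=\binom{t-1}2+(s-1)$ and Pascal's rule give
$$f(k)-f(k-\rho)\ge f(k)-f(k-t)=k-t\ge k-\rho. \qquad ∎$$

**Proof of Theorem A.** If $G$ is noncapable, the Corollary and Lemma 2 give $n\le\dim A_3\le f(r+1)$. ∎

**Remarks.**

(a) Theorems A and C also hold with $n$ replaced by $d=\dim G/Z(G)$ and $r$ by $\binom d2-m$. This is the form announced in the abstract of [M]. Indeed, $R\subseteq\Lambda^2E_0$ for $E_0=(G/Z(G))^*\subseteq E$, and $(*)$ remains true with $E_0$ in place of $E$. So the Corollary holds with these parameters, for $A=\Lambda E_0/(S)$.

(b) Lemma 2 also recovers [M, Theorem 5.21], which says that the maximum of $\dim((X\otimes U)\cap J)$ over $k$-dimensional subspaces $X\subseteq\Lambda^2U$ is $f(k)$. This intersection is dual to the degree-three part of $\Lambda E/(X^\perp)$, which gives the upper bound. Equality holds when $X$ is spanned by the basis vectors $u_i\wedge u_j$ with $i<j\le t$ and $u_i\wedge u_{t+1}$ with $i\le s$.

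(c) Induction by factoring out a linear form is familiar from Green's proof of Macaulay's theorem [G]. Here the form need not be generic. The resulting numerical recursion is essentially the one Magidin reaches by row reduction.

## 4. Proof of Theorem B

**$1\Rightarrow2$.** Take $S$ and $b$ as in Lemma 1. A decomposable form $e_1e_2$ is killed by $e_1$, so $(*)$ shows that $b$ is not decomposable. Since $n\le5$, we have
$$b=e_1e_2+e_3e_4$$
for a basis $e_1,\dots,e_4$ of a subspace $W\subseteq E$. Then $bW=\Lambda^3W$, and $(*)$ gives
$$SE\cap\Lambda^3W=0. \tag{4}$$
Every nonzero $c\in\Lambda^2W$ has $cW\ne0$, so $S\cap\Lambda^2W=0$. If $n=4$, then $S=0$ and $R=\langle b\rangle$. This is the first group in the list.

Let $n=5$, and choose $e\in E\setminus W$. Since $\Lambda^2E=We\oplus\Lambda^2W$, we can write
$$S=\{de+c(d):d\in D\}$$
for a subspace $D\subseteq W$ and a linear map $c\colon D\to\Lambda^2W$. Multiplying by $d$ and using (4), we find, whatever the choice of $e$, that
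$$d\,c(d)=0\qquad(d\in D). \tag{5}$$

*Normalizing $D$.* If $b\in WD$, then $be\in SE+\Lambda^3W=SE+bW$, contrary to $(*)$. So $b\notin WD$. Equivalently, the symplectic form $b$ on $W^*$ does not vanish identically on the annihilator of $D$. Choose a symplectic basis of $W^*$ whose first hyperbolic pair lies in that annihilator. In the dual basis we still have $b=e_1e_2+e_3e_4$, and now $D\subseteq\langle e_3,e_4\rangle$. After a change of $e_3,e_4$ of determinant one, $D$ is $0$, $\langle e_3\rangle$ or $\langle e_3,e_4\rangle$.

*Removing $c$.* If $e_3\in D$, then (5) gives $c(e_3)=e_3w$ for some $w\in W$. Replacing $e$ by $e+w$ makes $c(e_3)=0$. If also $e_4\in D$, apply (5) to $e_4$ and to $e_3+e_4$. Both $e_3$ and $e_4$ kill $c(e_4)$, so $c(e_4)=\lambda e_4e_3$ for a scalar $\lambda$. Replacing $e$ by $e+\lambda e_3$ makes $c=0$.

With $e_5=e$, the space $R$ is therefore
$$\langle b\rangle,\qquad\langle b,\ e_3e_5\rangle\qquad\text{or}\qquad\langle b,\ e_3e_5,\ e_4e_5\rangle .$$
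The annihilators of these spaces are spanned by the three listed sets of relations.

**$2\Rightarrow3$.** The subgroups $G_1=\langle g_1,g_2\rangle$ and $G_2=\langle g_3,\dots,g_n\rangle$ commute and generate $G$. Both contain $[g_1,g_2]=[g_3,g_4]\ne1$. Their intersection lies in $Z(G_1)$, which is generated by this element.

**$3\Rightarrow1$** (cf. [HN, Proposition 1]). Suppose $G=H/Z(H)$, and let $H_1,H_2$ be the preimages of the two factors $G_1,G_2$. Since $[H_1,H_2]$ is central, the three subgroups lemma gives $[H_1',H_2]=[H_2',H_1]=1$. A lift of a nontrivial element of $G_1'\cap G_2'$ lies in $H_1'Z(H)\cap H_2'Z(H)$. It therefore centralizes $H_1H_2=H$, a contradiction. ∎

## 5. Proof of Theorem C

Suppose $G$ is noncapable. Take $A$ and $b$ from the Corollary and put $k=\dim A_2=r+1$. Extend scalars to an algebraically closed field; this preserves dimensions and injectivity. The elements of maximal rank form a dense Zariski-open subset $\Omega\subseteq A_1$.

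We use a standard property of elements of maximal rank in a space of linear maps (cf. [F]):
$$K_xA_1\subseteq xA_1\qquad(x\in\Omega). \tag{6}$$
To prove it, let $xa_1,\dots,xa_\rho$ be a basis of $xA_1$, and suppose that $ya\notin xA_1$ for some $a\in K_x$ and $y\in A_1$. The vectors
$$(x+\lambda y)a_1,\ \dots,\ (x+\lambda y)a_\rho,\ ya$$
are independent for $\lambda=0$, and hence for some $\lambda\ne0$. Since $ya=\lambda^{-1}(x+\lambda y)a$, the element $x+\lambda y$ has rank greater than $\rho$. This contradiction proves (6).

**The bound $r\ge n$.** Let $x\in\Omega$ have rank $\rho$. By (6), $bK_x\subseteq xA_2$. The injectivity of $b$ and (2) give
$$n-\rho=\dim bK_x\le\dim xA_2\le k-\rho .$$
Thus $k\ge n$, and it remains to exclude equality.

If $k=n$, then $xA_2=bK_x$ for all $x\in\Omega$. Since $\Omega$ spans $A_1$, the map $b\colon A_1\to A_3$ is then bijective. For $x\in A_1$, define an operator $T_x$ on $A_1\oplus A_2$ by
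$$T_xa=xa\quad(a\in A_1),\qquad T_xc=b^{-1}(xc)\quad(c\in A_2).$$
For $x\in\Omega$ we have $T_x^2=0$, because $x^2=0$ and $b^{-1}(xA_2)=K_x$. By density, $T_x^2=0$ for all $x$. So $x\mapsto T_x$ extends to an action of $\Lambda A_1$. A lift of $b$ to $\Lambda^2A_1$ is nilpotent, yet it acts as the identity on $A_1\neq0$. This is impossible, so $k>n$, that is, $r\ge n$.

**The case $n=6$.** Suppose $k\le9$. We will use the values
$$f(4)=1,\qquad f(5)=2,\qquad f(7)=4,\qquad f(8)=5.$$
Since $\dim A_3\ge6>f(8)$, Lemma 2 forces $k=9$. It also shows that no nonzero $c\in A_2$ satisfies $cA_1=0$, since factoring out such a $c$ would lower $k$ without changing $A_3$.

A nonzero $x\in A_1$ has rank between $1$ and $5$, because $bx\ne0$ and $x^2=0$. For each of the ranks $1$, $2$ and $5$, inequalities (2) and (3) give $\dim A_3\le5$. So every nonzero element of $A_1$ has rank $3$ or $4$.

Take $x\in\Omega$. As $\dim K_x\ge2$, there is $y\in K_x\setminus\langle x\rangle$. By (6), $(yK_x)A_1\subseteq yxA_1=0$, and therefore $yK_x=0$. Using (6) again, multiplication by $x$ and by $y$ induces two maps $A_1/K_x\to xA_1$, the first of which is bijective. The field is algebraically closed, so some $z=y-\lambda x$ satisfies $zA_1\subsetneq xA_1$. Since $z\ne0$, it has rank $3$, and $x$ has rank $4$.

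The algebra $A/zA$ has dimension $6$ in degree two, and the image of $x$ in it has rank $1$. By (2) and (3), its dimension in degree three is at most $f(5)=2$. Also $\dim zA_2\le3$ by (2). Hence $\dim A_3\le5$, a contradiction. Thus $k\ge10$, that is, $r\ge9$. ∎
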